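\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\inv}{^{-1}}
\newcommand{\hinf}{{\mathcal{H}_\infty}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\cost}{\mathcal{J}}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\gpas}{\gamma_{\mathrm{pas}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
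\allowdisplaybreaks

\title{Optimal $\hinf$ Control\\ with Port-Hamiltonian Controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best $\hinf$ performance, measured by the $L^2$ gain on bounded disturbances, that passive controllers can achieve for a linear port-Hamiltonian plant of order $n$.
It is characterized by the classical filter Riccati equation and a one-parameter family of control Riccati equations.
The conditions are necessary for arbitrary causal passive controllers, and they yield an explicit nonlinear port-Hamiltonian controller of order $n+1$.
For the classical weights, we deduce that every level above the unstructured optimum is attained by a port-Hamiltonian controller.
For other weights, all linear port-Hamiltonian controllers can be worse than ours by an arbitrarily large factor.
\end{abstract}

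\section{Introduction}

Many physical systems are passive, and the port-Hamiltonian (pH) form makes this property visible in their equations~\cite{VanJ14}.
If such a plant is coupled to a pH controller, then the total energy of the undisturbed loop cannot grow, however inaccurate the plant model was.
Performance, on the other hand, is commonly specified by an $\hinf$ bound.
For unstructured controllers, two algebraic Riccati equations and a coupling condition decide which bounds are attainable~\cite{DoyGKF89}, but the resulting controller need not be passive~\cite{BreK22}.
This raises two questions.
Which bounds are attainable by pH controllers, and how much performance does the structure cost?

Riccati-based methods have so far given sufficient conditions.
They tie the weights to the plant in such a way that the standard controller becomes passive, see~\cite{LozJ88,BreMS21} for LQG control and~\cite{HadBW94} for $\hinf$ control.
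Our starting point is the method of Breiten and Karsai~\cite{BreK22}, who alter the disturbance weight so that the inverse of the Hamiltonian solves the filter equation.
Their bound thus refers to the altered weights.
A related construction for nonlinear plants is given in~\cite{BreK25}.
For prescribed weights, there are sufficient matrix inequalities in the $\mathcal{H}_2$ case~\cite{GerG97} and local optimization methods in the $\hinf$ case~\cite{SchV23}.
Scruggs~\cite{Scr25} treats the $\mathcal{H}_2$ problem over linear passive controllers by infinite-dimensional convex optimization.
We are not aware of a counterpart of the necessary and sufficient Riccati conditions of~\cite{DoyGKF89}.

We show that such a counterpart exists once the controller is allowed to be nonlinear.
We assign a price $\lambda\geq0$ to the energy that the controller delivers, which leads to one control Riccati equation for each $\lambda$.
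Theorem~\ref{thm:main} states that a passive controller exists if and only if the conditions of~\cite{DoyGKF89} hold at every price.
In that case a pH controller with one more state than the plant suffices.
The additional state is a stored energy, and it sets the current price.
Theorem~\ref{thm:free} then shows that, for the classical weights, the conditions at price zero imply all others.
For these weights the pH structure therefore costs no performance, whatever the pH plant, and the weights do not have to be altered.

As the controller is nonlinear, the meaning of the $\hinf$ bound must be specified.
We use the $L^2$ gain inequality for bounded disturbances on all time horizons, with an additive constant that does not depend on the horizon.
For linear controllers this is the usual bound, and without the passivity constraint it leads to the usual optimal level.
For our controller the constant is proportional to the squared peak of the disturbance, and it vanishes if the controller starts with an energy of that size.
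Section~\ref{sec:example} shows that the constant and the initial energy cannot both be avoided.
The optimal level among linear pH controllers is a different quantity, which we do not determine.

Several ingredients have a history.
Energy accounts, or tanks, are an established way to enforce passivity in robotics~\cite{HanR02,DuiS04}, and self-powered controllers are subject to a similar constraint~\cite{LigS21,LigS22}.
Using an accumulated surplus as a Lagrange multiplier goes back to Blackwell's approachability theorem~\cite{Bla56} and is common in energy-harvesting networks~\cite{HuaN13}.
Our necessity proof builds on the splitting into past and future by which time-varying and nonlinear controllers were shown to be of no help in unconstrained $\hinf$ control~\cite{FeiF85,KhaP86}, and on the storage functions of Willems~\cite{Wil71}.

Section~\ref{sec:prelim} fixes the setting and introduces the Riccati equations.
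Section~\ref{sec:main} contains the problem formulation, a motivating example, the characterization and the controller.
In Section~\ref{sec:appl} we treat the classical weights and extend the pricing argument to nonlinear plants.
Section~\ref{sec:example} completes the example, and Section~\ref{sec:concl} names some open questions.

\subsubsection*{Notation}
The Euclidean norm is $|\cdot|$, and $|x|_W^2:=x\tp Wx$.
The norm and inner product of $L^2(0,T)$ are $\norm{\cdot}_T$ and $\ip{\cdot}{\cdot}_T$, and $\norm{\cdot}_\infty$ is the essential supremum over time.
We set $s_+:=\max\{s,0\}$.
The symbols $\succ$ and $\succeq$ refer to the usual order of symmetric matrices.
Differential equations and inequalities are understood to hold almost everywhere.

\section{Preliminaries}\label{sec:prelim}

The plant is
\begin{equation}\label{eq:plant}
\dot x=Ax+Bu+D_1w,\qquad y=Cx+D_2w,\qquad z=E_1x+E_2u,
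\end{equation}
with state $x\in\RR^n$, control $u$, disturbance $w$, measurement $y$ and performance output $z$.
It is pH, that is, $A=(J-R)Q$ and $C=B\tp Q$ with $J=-J\tp$, $R\succeq0$ and $Q\succ0$.
The \emph{weights} are $V_i:=D_iD_i\tp$ and $R_i:=E_i\tp E_i$.
As in~\cite{BreK22}, we assume that $(A,B,C)$ is minimal, $D_1D_2\tp=0$, $E_1\tp E_2=0$, $V_2\succ0$ and $R_2\succ0$.
We also assume that $(A,D_1)$ is controllable and $(A,E_1)$ is observable.
The \emph{classical weights} are $V_1=BB\tp$, $R_1=C\tp C$ and $V_2=R_2=I$.

We write $v:=D_2w$ for the measurement noise and $\bar w$ for the orthogonal projection of $w$ onto $\ker(D_2)$.
These two parts can be prescribed independently, and
\[
D_1w=D_1\bar w,\qquad |w|^2=|\bar w|^2+|v|^2_{V_2\inv}.
\]
The pH structure gives the power balance
\begin{equation}\label{eq:power}
\ddt\, x\tp Qx\leq 2u\tp Cx+2x\tp QD_1w .
\end{equation}
Since $|z|^2=|E_1x|^2+|u|^2_{R_2}$ and $(A,E_1)$ is observable, output injection yields a constant $c_o$ such that all trajectories satisfy
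\begin{equation}\label{eq:obs}
\norm{x}_T^2\leq c_o\big(|x(0)|^2+\norm{z}_T^2+\norm{w}_T^2\big)\quad\text{for all }T\geq0 .
\end{equation}

A \emph{pH controller} is a system
\begin{equation}\label{eq:phc}
\dot{\hat x}=\big(\hat J(\hat x)-\hat R(\hat x)\big)\nabla\hat\ham(\hat x)+\hat B(\hat x)y,\qquad -u=\hat B(\hat x)\tp\nabla\hat\ham(\hat x)
\end{equation}
with $\hat J=-\hat J\tp$, $\hat R\succeq0$ and $\hat\ham\geq0$, see~\cite{VanJ14}.
It satisfies $\ip{u}{y}_T\leq\hat\ham(\hat x(0))$, so it never delivers more than its initial energy.

For $\gamma>0$, the classical \emph{filter equation} is
\begin{equation}\label{eq:filter}
AY+YA\tp+V_1+Y(\gamma^{-2}R_1-C\tp V_2\inv C)Y=0 .
\end{equation}
For invertible $Y$ it is equivalent to $\Fil(\gamma^2Y\inv)=0$, where
\[
\Fil(P):=A\tp P+PA+\gamma^{-2}PV_1P+R_1-\gamma^2C\tp V_2\inv C .
\]
For $\lambda\geq0$ and symmetric $X$, let
\[
W_\lambda:=R_2+\lambda^2\gamma^{-2}V_2,\qquad K_\lambda(X):=W_\lambda\inv B\tp(X+\lambda Q).
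\]
The \emph{control equation at price $\lambda$} is
\begin{equation}\label{eq:control}
\Ric_\lambda(X):=A\tp X+XA+R_1+\gamma^{-2}XV_1X-(X+\lambda Q)BW_\lambda\inv B\tp(X+\lambda Q)=0 .
\end{equation}
It arises from completing squares, first in $w$ and then in $u$.
With $\dot x,y,z$ as in~\eqref{eq:plant},
\begin{multline}\label{eq:squares}
2x\tp X\dot x+|z|^2+2\lambda u\tp y-\gamma^2|w|^2\\
=x\tp\Ric_\lambda(X)x+|u+K_\lambda(X)x|^2_{W_\lambda}-\gamma^2\big|w-\gamma^{-2}(D_1\tp Xx+\lambda D_2\tp u)\big|^2 .
\end{multline}
In terms of $\tilde X:=X+\lambda Q$, we have
\begin{equation}\label{eq:shift}
\Ric_\lambda(X)=A_\lambda\tp\tilde X+\tilde XA_\lambda+N_\lambda+\tilde X(\gamma^{-2}V_1-BW_\lambda\inv B\tp)\tilde X,
\end{equation}
where $A_\lambda:=A-\lambda\gamma^{-2}V_1Q$ and $N_\lambda:=R_1+2\lambda QRQ+\lambda^2\gamma^{-2}QV_1Q\succeq0$.

Symmetric solutions of~\eqref{eq:filter} and~\eqref{eq:control} are \emph{stabilizing} if $A+Y(\gamma^{-2}R_1-C\tp V_2\inv C)$ and $A+\gamma^{-2}V_1X-BK_\lambda(X)$, respectively, are asymptotically stable.
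Stabilizing solutions are unique.
By the implicit function theorem, they persist under small changes of the coefficients and depend smoothly on them.

\begin{lemma}\label{lem:ineq}
\begin{enumerate}[(i)]
\item If $P\succ0$ and $\Fil(P)\prec0$, then~\eqref{eq:filter} has a stabilizing solution $Y\succ0$, and $P\prec\gamma^2Y\inv$.
\item If $X\succ-\lambda Q$ and $\Ric_\lambda(X)\prec0$, then~\eqref{eq:control} has a stabilizing solution $X_\lambda$, and $-\lambda Q\prec X_\lambda\prec X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following fact~\cite[Chapter~14]{ZhoD98}.
Let $N\succeq0$, let $(F,N)$ be controllable, and let $\Gamma$ and $S_0$ be symmetric with $S_0F+F\tp S_0+S_0NS_0+\Gamma\prec0$.
Then the corresponding equation has a solution $S\succ S_0$ for which $-(F+NS)$ is asymptotically stable.
If $S_0\succ0$, it follows that $F\tp+\Gamma S\inv=-S(F+NS)S\inv$ is asymptotically stable too.

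For (i), take $F=A$, $N=\gamma^{-2}V_1$, $S_0=P$ and $Y=\gamma^2S\inv$.
For (ii), use~\eqref{eq:shift} and take $F=A_\lambda\tp$, $N=N_\lambda$, $S_0=\tilde X\inv$ and $X_\lambda=S\inv-\lambda Q$.
The pair $(A_\lambda,N_\lambda)$ is observable by the Hautus test, because $N_\lambda x=0$ implies $E_1x=0$ and $A_\lambda x=Ax$.
\end{proof}

\section{$\hinf$ Control with Passive Controllers}\label{sec:main}

To make the necessary conditions as strong as possible, we admit a large class of controllers.
A \emph{controller} is any causal map $y\mapsto u$ between locally square integrable signals such that the closed loop equations have a unique solution on each interval $[0,T]$, for each disturbance under consideration.
It may be nonlinear, time-varying and infinite-dimensional.
Let $\gpas$ be the infimum of all $\gamma>0$ for which there exist a controller and constants $M,\beta>0$ such that
\begin{align}
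\norm{z}_T^2&\leq\gamma^2\norm{w}_T^2+\beta,\label{eq:gain}\\
\ip{u}{y}_T&\leq\beta\label{eq:passive}
\end{align}
hold for $x(0)=0$, all $T\geq0$ and all $w$ with $\norm{w}_\infty\leq M$.
Every pH controller satisfies~\eqref{eq:passive}.
For a stabilizing linear time-invariant controller, sinusoidal disturbances show that~\eqref{eq:gain} is equivalent to the bound $\norm{T_{zw}}_\hinf\leq\gamma$ for the closed loop transfer function.

Let $\gamma_0$ be the infimum of $\norm{T_{zw}}_\hinf$ over all stabilizing linear controllers, passive or not.
By~\cite{DoyGKF89} and~\cite[Chapter~14]{ZhoD98}, we have $\gamma>\gamma_0$ if and only if~\eqref{eq:filter} and~\eqref{eq:control} with $\lambda=0$ have stabilizing solutions such that $Y\succ0$ and $0\prec X_0\prec\gamma^2Y\inv$.

The next example indicates why we do not restrict ourselves to linear controllers.

\begin{example}\label{ex:motor}
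Consider a DC motor with current $x_1$, speed $x_2$, resistance $r\geq0$ and load torque $w_1$,
\begin{equation}\label{eq:motor}
\dot x_1=-rx_1-x_2+u,\quad \dot x_2=x_1+w_1,\quad y=x_1+\sigma w_2,\quad z=(x_2,\sigma u),
\end{equation}
where $\sigma>0$.
This plant is pH with $Q=I$ and satisfies our assumptions.
Let the controller obey $\ip{u}{y}_T\leq\beta_0$ for all $T$, and apply $w=(M,0)$ on $[0,1]$ from $x(0)=0$.
Set $m:=\max_{[0,1]}|x_1|$ and $s:=\int_0^1|x_2|\,\mathrm{d}t$.
The first equation gives $m^2\leq2\beta_0+2ms$, hence $m\leq2s+\sqrt{2\beta_0}$.
The second gives $x_2(t)\geq(M-m)t$, hence $M\leq m+2s$.
For $T=1$ we therefore have
\begin{equation}\label{eq:quarter}
\norm{z}_T\geq s\geq\tfrac14\big(M-\sqrt{2\beta_0}\big),\qquad\norm{w}_T=M .
\end{equation}
Taking $\beta_0=0$, we see that linear pH controllers of any order have $\norm{T_{zw}}_\hinf\geq\frac14$.
In contrast, Section~\ref{sec:example} shows that for $r=0$ we have $\gpas\to0$ as $\sigma\to0$.
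\end{example}

\begin{theorem}[passive $\hinf$ control]\label{thm:main}
For $\gamma>0$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\gamma>\gpas$.
\item The filter equation~\eqref{eq:filter} has a stabilizing solution $Y\succ0$, and for every $\lambda\geq0$ the control equation~\eqref{eq:control} has a stabilizing solution $X_\lambda$ with
\[
-\lambda Q\prec X_\lambda\prec\gamma^2Y\inv .
\]
\item There are $\gamma'<\gamma$ and $c>0$ such that for every $M>0$ some pH controller~\eqref{eq:phc} of order $n+1$ has the following properties for $x(0)=0$, all $T\geq0$ and all $w$ with $\norm{w}_\infty\leq M$.
Started with zero energy, it yields $\norm{z}_T^2\leq\gamma'^2\norm{w}_T^2+cM^2$.
Started in a suitable equilibrium with energy at most $cM^2$, it yields $\norm{z}_T\leq\gamma'\norm{w}_T$.
In both cases the closed loop state is bounded.
\end{enumerate}
\end{theorem}

Clearly (c) implies (a).
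We first show that (a) implies (b), and then construct the controller.
For $\varepsilon>0$, $\lambda\geq0$ and the trajectory of~\eqref{eq:plant} with $x(0)=x_0$, define the quadratic form
\[
\cost_T(x_0,u,w):=\norm{z}_T^2+\varepsilon\norm{x}_T^2+2\lambda\ip{u}{y}_T-\gamma^2\norm{w}_T^2-\lambda\,x(T)\tp Qx(T).
\]
By~\eqref{eq:power}, it is nondecreasing in $T$ on every interval on which $w=0$.
In particular,
\begin{equation}\label{eq:convex}
\cost_T(0,u,0)\geq0 .
\end{equation}

\begin{lemma}\label{lem:horizon}
Fix $\varepsilon>0$ and $\lambda\geq0$.
Suppose that a symmetric matrix $\Pi$ satisfies
\[
\inf_{u\in L^2(0,T)}\cost_T(x_0,u,w)\leq x_0\tp\Pi x_0
\]
for all $T>0$, all $x_0$ and all bounded $w$.
Then~\eqref{eq:control} has a stabilizing solution $X_\lambda$, and $-\lambda Q\prec X_\lambda\prec\Pi$.
\end{lemma}
\begin{proof}
Let $X(\cdot)$ be the maximal solution of $\dot X=\Ric_\lambda(X)+\varepsilon I$ with $X(0)=-\lambda Q$.
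Its derivative solves a homogeneous Lyapunov differential equation, so $\dot X(t)$ is congruent to $\dot X(0)=N_\lambda+\varepsilon I\succ0$.
Thus $X(\cdot)$ is strictly increasing.

Let $T$ lie in the interval of existence.
Integrating~\eqref{eq:squares} with $X=X(T-t)$ shows that $\cost_T(x_0,u,w)$ equals $x_0\tp X(T)x_0$ plus the integral of the last two terms in~\eqref{eq:squares}.
Let $u^*$ and $w^*$ be the continuous inputs generated from $x_0$ by the feedback laws that make both terms vanish.
The expressions inside the two squares are linear in $(x,u,w)$.
Hence, for every $u$,
\[
\cost_T(x_0,u^*+u,w^*)=x_0\tp X(T)x_0+\cost_T(0,u,0)\geq x_0\tp X(T)x_0 ,
\]
and so $X(T)\preceq\Pi$.
It follows that $X(\cdot)$ exists on $[0,\infty)$ and converges to a matrix $\bar X$ with $\Ric_\lambda(\bar X)=-\varepsilon I$ and $-\lambda Q\prec\bar X\preceq\Pi$.
Lemma~\ref{lem:ineq} gives the claim.
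\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (a)$\Rightarrow$(b)]
Take a controller that satisfies~\eqref{eq:gain} and~\eqref{eq:passive} at a level below $\gamma$.
By~\eqref{eq:obs}, there is an $\varepsilon>0$ such that $\norm{z}_T^2+\varepsilon\norm{x}_T^2-\gamma^2\norm{w}_T^2\leq(1+\varepsilon c_o)\beta$ in closed loop.
For every $\lambda\geq0$ we thus obtain a constant $\beta_\lambda$ with
\begin{equation}\label{eq:bounded}
\cost_T(0,u,w)\leq\beta_\lambda\quad\text{in closed loop, for all $T$ and all $w$ with $\norm{w}_\infty\leq M$.}
\end{equation}

Call a bounded, compactly supported disturbance $w_-$ on $(-\infty,0]$ \emph{hidden} if it produces $y=0$ when the plant starts at rest and $u=0$.
The hidden disturbances form a vector space, on which
\[
\mathcal{S}(w_-):=\int_{-\infty}^0\big(\gamma^2|w_-|^2-|z|^2-\varepsilon|x|^2\big)\,\mathrm{d}t
\]
is a quadratic form.
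They reach every state $x(0)$, because we can steer with $\bar w$ and choose $v=-Cx$.
We proceed in two steps.
\begin{enumerate}[(i)]
\item We show that if a hidden $w_-$ reaches $x_0$, then
\begin{equation}\label{eq:cut}
\inf_u\cost_T(x_0,u,w_+)\leq\mathcal{S}(w_-)\quad\text{for all $\lambda\geq0$, $T\geq0$ and bounded $w_+$.}
\end{equation}
\item We derive the Riccati conditions from~\eqref{eq:cut}.
\end{enumerate}

For (i), suppose that the left side of~\eqref{eq:cut} exceeds the right side by $g>0$.
After scaling, $w_-$ and $w_+$ are bounded by $M$.
Let $w_-$ be supported in $[-\tau,0]$, and join $w_-$ and $w_+$ to a pulse of length $T_1:=\tau+T$.
Let $w_j$ be the copy of this pulse on $[(j-1)T_1,jT_1]$, extended by zero.
Its hidden part ends at $t_j:=(j-1)T_1+\tau$.

Fix an integer $p$.
For $s\in\{-1,1\}^p$, apply the disturbance $w^s:=\sum_{j=1}^ps_jw_j$, which is bounded by $M$, and let $u^s$ be the closed loop control.
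Like any function on $\{-1,1\}^p$, it has an expansion
\[
u^s=\sum_{\mathcal{I}\subseteq\{1,\dots,p\}}u_{\mathcal{I}}\prod_{j\in\mathcal{I}}s_j,\qquad u_{\mathcal{I}}:=2^{-p}\sum_su^s\prod_{j\in\mathcal{I}}s_j .
\]
The products of signs are orthonormal with respect to the mean over $s$, and $\cost_{pT_1}(0,\cdot,\cdot)$ is a quadratic form.
Therefore
\begin{equation}\label{eq:walsh}
2^{-p}\sum_s\cost_{pT_1}(0,u^s,w^s)=\sum_{j=1}^p\cost_{pT_1}(0,u_{\{j\}},w_j)+\sum_{|\mathcal{I}|\neq1}\cost_{pT_1}(0,u_{\mathcal{I}},0).
\end{equation}
The last sum is nonnegative by~\eqref{eq:convex}.
The pulse $w_j$ contributes nothing to $y$ on $[0,t_j]$.
By causality and uniqueness, $u^s$ does not depend on $s_j$ on this interval, so $u_{\{j\}}=0$ there.
Since $w_j=0$ after time $jT_1$, we get
\[
\cost_{pT_1}(0,u_{\{j\}},w_j)\geq\cost_{jT_1}(0,u_{\{j\}},w_j)=-\mathcal{S}(w_-)+\cost_T\big(x_0,u_{\{j\}}(t_j+\cdot),w_+\big)\geq g .
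\]
Now~\eqref{eq:bounded} and~\eqref{eq:walsh} give $pg\leq\beta_\lambda$ for all $p$, a contradiction.

For (ii), note that~\eqref{eq:cut} with $\lambda=0$ and $T=0$ gives $\mathcal{S}\geq0$.
The infimum of $\mathcal{S}$ over the hidden disturbances that reach $x_0$ is therefore a quadratic form $x_0\tp\Pi x_0$, and $\Pi$ does not depend on $\lambda$.
By~\eqref{eq:cut} and Lemma~\ref{lem:horizon}, each $X_\lambda$ exists and satisfies $-\lambda Q\prec X_\lambda\prec\Pi$.
In particular, $\Pi\succ X_0\succ0$.

A hidden disturbance can be prolonged by any constant $\bar w$ together with $v=-Cx$.
Along the prolongation, $x\tp\Pi x$ grows by at most the increment of $\mathcal{S}$.
Differentiation gives
\[
2x\tp\Pi(Ax+D_1\bar w)\leq\gamma^2|\bar w|^2+\gamma^2|Cx|^2_{V_2\inv}-x\tp(R_1+\varepsilon I)x
\]
for all $x$ and all $\bar w\in\ker(D_2)$.
The choice $\bar w=\gamma^{-2}D_1\tp\Pi x$ yields $\Fil(\Pi)\preceq-\varepsilon I$.
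By Lemma~\ref{lem:ineq}, the solution $Y\succ0$ exists and $\Pi\prec\gamma^2Y\inv$.
\end{proof}

For the rest of this section, assume (b).
We use an observer of the form found in~\cite{BerH89}.
For small $\varepsilon\geq0$, let $Y_\varepsilon\succ0$ be the stabilizing solution of~\eqref{eq:filter} with $R_\varepsilon:=R_1+\varepsilon I$ in place of $R_1$, and define
\[
P:=\gamma^2Y_\varepsilon\inv,\qquad L:=Y_\varepsilon C\tp V_2\inv,\qquad A_f:=A+P\inv R_\varepsilon-LC .
\]
For a gain $F$, consider the controller
\begin{equation}\label{eq:observer}
\dot\xi=(A_f-BF)\xi+Ly,\qquad u=-F\xi .
\end{equation}

We first choose a gain for which~\eqref{eq:observer} is a linear pH system.
For $\varepsilon=0$ and $s>0$, let $\hat Q\succ0$ solve $A_f\tp\hat Q+\hat QA_f=-sI$, and set $F_c:=L\tp\hat Q$ and $A_c:=A_f-BF_c$.
Then $A_c\tp\hat Q+\hat QA_c=-sI+O(s^2)$.
We can thus fix $\hat Q$ and $\Lambda>0$ such that
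\begin{equation}\label{eq:Lambda}
\Lambda(A_c\tp\hat Q+\hat QA_c)+R_\varepsilon+F_c\tp R_2F_c\prec0 .
\end{equation}
Keeping $\hat Q$ and $\Lambda$, we now fix $\varepsilon>0$ so small that~\eqref{eq:Lambda} still holds and that, for all $\lambda\in[0,\Lambda]$, the equation $\Ric_\lambda(X)+2\varepsilon I=0$ has a stabilizing solution $X_\lambda^\varepsilon$ with $-\lambda Q\prec X^\varepsilon_\lambda\prec P$.
This is possible by (b) and the compactness of $[0,\Lambda]$.
The next lemma connects $F_c$ to a gain that is suitable at price zero.

\begin{lemma}\label{lem:path}
Let $\lambda(\theta):=\Lambda\min\{1,3(1-\theta)_+\}$.
There exist $a_0>0$ and Lipschitz continuous matrix functions $X(\theta)$ and $F(\theta)$, constant for $\theta\leq\frac13$ and for $\theta\geq1$, such that $F(\frac13)=F_c$ and the following holds for each fixed $\theta$.
We have $-\lambda Q\prec X\prec P$, and with $\hat X:=P(P-X)\inv P-P$ and $e:=x-\xi$, the loop~\eqref{eq:plant},~\eqref{eq:observer} satisfies
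\begin{equation}\label{eq:frozen}
2e\tp P\dot e+2\xi\tp\hat X\dot\xi+2\lambda u\tp y\leq\gamma^2|w|^2-|z|^2-2a_0(|x|^2+|\xi|^2)
\end{equation}
for all values of $x$, $\xi$ and $w$.
\end{lemma}
\begin{proof}
Let $\nu:=y-C\xi=Ce+v$, so that $\dot e=Ae+D_1\bar w-P\inv R_\varepsilon\xi-L\nu$.
From $\Fil(P)=-\varepsilon I$ and $PL=\gamma^2C\tp V_2\inv$ we obtain
\[
2e\tp P\dot e+|x|^2_{R_\varepsilon}-\gamma^2|w|^2=|\xi|^2_{R_\varepsilon}-\gamma^2|\nu|^2_{V_2\inv}-\gamma^2|\bar w-\gamma^{-2}D_1\tp Pe|^2 .
\]
For arbitrary $\lambda$, $F$ and $X\prec P$, this gives
\begin{equation}\label{eq:master}
2e\tp P\dot e+2\xi\tp\hat X\dot\xi+|z|^2+\varepsilon|x|^2+2\lambda u\tp y-\gamma^2|w|^2=h(\xi,y)-\gamma^2|\bar w-\gamma^{-2}D_1\tp Pe|^2,
\end{equation}
where, with $\dot\xi$ and $u$ from~\eqref{eq:observer},
\[
h(\xi,y):=2\xi\tp\hat X\dot\xi+|\xi|^2_{R_\varepsilon}+|u|^2_{R_2}+2\lambda u\tp y-\gamma^2|y-C\xi|^2_{V_2\inv}.
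\]
Let $Z:=(P-X)\inv P$ and $K:=FZ\inv$.
At $x=Z\xi$ we have $Pe=\hat X\xi=Xx$ and $u=-Kx$, so the first two terms of~\eqref{eq:master} add up to $2x\tp X\dot x$.
We maximize both sides over $w$ and use~\eqref{eq:squares} to find
\begin{equation}\label{eq:Delta}
\max_yh(\xi,y)=(Z\xi)\tp\Delta Z\xi,\qquad\Delta:=\Ric_\lambda(X)+\varepsilon I+(K-K_\lambda(X))\tp W_\lambda(K-K_\lambda(X)).
\end{equation}
Call $(X,K)$ \emph{feasible at $\lambda$} if $-\lambda Q\prec X\prec P$ and $\Delta\prec0$.
By~\eqref{eq:master},~\eqref{eq:Delta} and compactness, it suffices to find a Lipschitz path on $[\frac13,1]$ of pairs that are feasible at $\lambda(\theta)$, starting with $KZ=F_c$.

For $\theta\in[\frac23,1]$ we take $X=X^\varepsilon_{\lambda(\theta)}$ and $K=K_{\lambda(\theta)}(X)$, which gives $\Delta=-\varepsilon I$.
For $\theta=\frac13$ we take $X=(P\inv+(\Lambda\hat Q)\inv)\inv$ and $F=F_c$.
Then $0\prec X\prec P$ and $\hat X=\Lambda\hat Q$.
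The terms $2\xi\tp\hat XLy$ and $2\Lambda u\tp y$ in $h$ cancel, and~\eqref{eq:Lambda} shows that $\Delta\prec0$.

It remains to join two pairs that are feasible at $\Lambda$.
In the variables $S:=(X+\Lambda Q)\inv$ and $\Psi:=KS$, it follows from~\eqref{eq:shift} that feasibility means $S\succ(P+\Lambda Q)\inv$ and
\[
A_\Lambda S+SA_\Lambda\tp-B\Psi-\Psi\tp B\tp+\gamma^{-2}V_1+S(N_\Lambda+\varepsilon I)S+\Psi\tp W_\Lambda\Psi\prec0 .
\]
These conditions are convex, so on $[\frac13,\frac23]$ we take the line segment in $(S,\Psi)$.
\end{proof}

We now add a tank with energy $\eta$ and capacity $\mu$, whose filling ratio $\theta:=\eta/\mu$ selects the gain.
For $\delta\in(0,\frac13]$, the controller is
\begin{subequations}\label{eq:ctrl}
\begin{align}
\dot\xi&=(A_f-BF(\theta))\xi+Ly,&u&=-F(\theta)\xi,\label{eq:ctrl-a}\\
\dot\eta&=\pi-(\eta-\mu)_+,&\pi&:=-u\tp y-\xi\tp\hat Q\dot\xi-\delta|\xi|^2,\label{eq:ctrl-b}\\
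\dot\mu&=\big(c_0\delta\inv|\xi|(|\xi|+|y|)-\mu\big)_+ .\label{eq:ctrl-c}
\end{align}
\end{subequations}
Here $c_0$ is chosen, independently of $\delta$ and $\theta$, such that $|\pi|$ and $2\xi\tp\dot\xi+|\xi|^2$ are both at most $c_0|\xi|(|\xi|+|y|)$.
Equation~\eqref{eq:ctrl-c} adapts the capacity to the size of the signals.
It is needed only if no bound on the disturbance is known.

\begin{theorem}[port-Hamiltonian $\hinf$ controller]\label{thm:controller}
Suppose that condition (b) of Theorem~\ref{thm:main} holds and that $\delta>0$ is sufficiently small.
Then there are $\gamma'<\gamma$ and $a,c>0$ such that the following holds whenever $\xi(0)=0$, $\mu(0)=\mu_0>0$ and $\eta(0)=\eta_0\in[0,\mu_0]$.
\begin{enumerate}[(i)]
\item For every locally square integrable input $y$, the system~\eqref{eq:ctrl} has a unique global solution, and $\eta\geq0$.
Equations~\eqref{eq:ctrl-a} and~\eqref{eq:ctrl-b} form a pH controller on $\RR^n\times[0,\infty)$ with Hamiltonian
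\[
\hat\ham(\xi,\eta)=\tfrac12\xi\tp\hat Q\xi+\eta,
\]
in which $\mu$ enters only as a parameter of $\hat J$, $\hat R$ and $\hat B$.
Moreover, $\ddt\hat\ham\leq-u\tp y-\delta|\xi|^2$.
\item For every $x(0)=x_0$ and every bounded $w$, the closed loop state is bounded, and
\begin{align*}
|x(t)|^2+|\xi(t)|^2&\leq c\,\mathrm{e}^{-at}|x_0|^2+c\int_0^t\mathrm{e}^{-a(t-s)}|w(s)|^2\,\mathrm{d}s,\\
\mu(t)&\leq\max\big\{\mu_0,\;c(|x_0|^2+\norm{w}^2_\infty)\big\}.
\end{align*}
\item For every such $x_0$ and $w$ and all $T\geq0$,
\[
\norm{z}_T^2\leq\gamma'^2\norm{w}_T^2+c\big(|x_0|^2+\mu(T)-\eta_0\big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (i).
The right-hand side of~\eqref{eq:ctrl} is locally Lipschitz continuous in the state, and $\mu\geq\mu_0$.
Since $F$ is bounded, $\xi$ has no finite escape time, and then neither have $\mu$ and $\eta$.
The same applies in closed loop.
Whenever $\theta\leq\frac13$, we have $F=F_c$ and $\dot\eta=-\xi\tp\hat QA_c\xi-\delta|\xi|^2$, which is nonnegative for small $\delta$ by~\eqref{eq:Lambda}.
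Hence $\eta$ cannot become negative.
With $f:=(A_f-BF)\xi$ and $\nabla\hat\ham=(\hat Q\xi,1)$, the form~\eqref{eq:phc} is obtained from
\[
\hat J=\begin{bmatrix}0&f\\-f\tp&0\end{bmatrix},\qquad
\hat R=\begin{bmatrix}0&0\\0&\delta|\xi|^2+(\eta-\mu)_+\end{bmatrix},\qquad
\hat B=\begin{bmatrix}L\\\xi\tp(F-F_c)\tp\end{bmatrix},
\]
and the inequality for $\ddt\hat\ham$ follows.

Next, we estimate how fast the gain varies.
By~\eqref{eq:ctrl-c}, both $|\pi|$ and $\ddt|\xi|^2+|\xi|^2$ are at most $\delta(\mu+\dot\mu)$.
Thus $\mathrm{e}^t(\delta\mu-|\xi|^2)$ is nondecreasing, and
\begin{equation}\label{eq:ximu}
|\xi|^2\leq\delta\mu .
\end{equation}
The functions $\lambda,X,\hat X,F$ depend on $\theta$ only through $\vartheta:=\min\{1,\max\{\theta,\frac13\}\}$.
Almost everywhere, either $\dot\vartheta=0$, or $\frac13<\theta<1$ and $\dot\vartheta=(\pi-\theta\dot\mu)/\mu$.
Since $\delta\leq\frac13$, we conclude that
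\begin{equation}\label{eq:slow}
\dot\vartheta\leq\delta\qquad\text{and}\qquad|\dot\vartheta|\leq\delta+2\dot\mu/\mu .
\end{equation}
The constants $a,c_1,c_2$ below do not depend on $\delta$.

For (ii), let $Z=(P-X)\inv P$ as before and consider
\[
\mathcal{U}:=e\tp Pe+\xi\tp\hat X\xi+\lambda\,x\tp Qx=x\tp(X+\lambda Q)x+|\xi-Z\inv x|^2_{P+\hat X}.
\]
This form is positive definite in $(x,\xi)$, uniformly in $\theta$.
We add $\lambda$ times~\eqref{eq:power} to~\eqref{eq:frozen}.
The terms $2\lambda u\tp Cx$ cancel, and the remaining cross terms $2\lambda(x\tp QD_1w-u\tp D_2w)$ are at most $a_0(|x|^2+|\xi|^2)$ plus a multiple of $|w|^2$.
Including the variation of $\hat X$ and $\lambda$, we obtain $a,c_1>0$ with
\[
\dot{\mathcal{U}}\leq(-2a+c_1|\dot\vartheta|)\,\mathcal{U}+c_1|w|^2 .
\]
By~\eqref{eq:slow}, $|\dot\vartheta|+\dot\vartheta\leq2\delta$.
If $2c_1\delta\leq a$, then
\[
\ddt\big(\mathrm{e}^{c_1\vartheta}\mathcal{U}\big)\leq-a\,\mathrm{e}^{c_1\vartheta}\mathcal{U}+c_1\mathrm{e}^{c_1}|w|^2,
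\]
which proves the first estimate.
Consequently, $|\xi|(|\xi|+|y|)$ is bounded by a multiple of $|x_0|^2+\norm{w}_\infty^2$.
The estimate for $\mu$ now follows from~\eqref{eq:ctrl-c}, and the boundedness of $\eta$ from~\eqref{eq:ctrl-b}.

For (iii), let $\Phi(\theta):=\int_\theta^\infty\lambda(s)\,\mathrm{d}s$ and
\[
\mathcal{V}:=e\tp Pe+\xi\tp(\hat X-\lambda\hat Q)\xi+2\mu\,\Phi(\theta).
\]
We claim that $\mathcal{V}\geq0$ along trajectories if $\delta$ is small.
At $\theta=1$ we have $\lambda=0$ and $0\prec X\prec P$, hence $\hat X\succ0$.
So there is a $\theta_1<1$ with $\hat X-\lambda\hat Q\succeq0$ for all $\theta\geq\theta_1$.
For $\theta\leq\theta_1$, the last term of $\mathcal{V}$ is at least $2\mu\Phi(\theta_1)>0$, and by~\eqref{eq:ximu} it dominates the second term for small $\delta$.

Since $\lambda(\theta)(\eta-\mu)_+=0$, we have
\[
\ddt\big(2\mu\Phi(\theta)\big)=-2\lambda\pi+2(\Phi+\theta\lambda)\dot\mu\leq2\lambda u\tp y+2\lambda\xi\tp\hat Q\dot\xi+2\Lambda\delta|\xi|^2+2\Lambda\dot\mu .
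\]
The variation of $\hat X-\lambda\hat Q$ contributes at most $c_2|\dot\vartheta||\xi|^2\leq c_2\delta|\xi|^2+2c_2\delta\dot\mu$ to $\dot{\mathcal{V}}$, by~\eqref{eq:ximu} and~\eqref{eq:slow}.
If $(2\Lambda+c_2)\delta\leq a_0$, then~\eqref{eq:frozen} gives
\[
\dot{\mathcal{V}}\leq\gamma^2|w|^2-|z|^2-a_0(|x|^2+|\xi|^2)+2(\Lambda+c_2)\dot\mu .
\]
As $u=-F\xi$, there is an $\alpha>0$ with $a_0(|x|^2+|\xi|^2)\geq\alpha|z|^2$.
We integrate and use $\mathcal{V}(T)\geq0$ and $\mathcal{V}(0)\leq x_0\tp Px_0+2\Lambda(\mu_0-\eta_0)$.
This proves (iii) with $\gamma'=\gamma/\sqrt{1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (b)$\Rightarrow$(c)]
In Theorem~\ref{thm:controller}, choose $\mu_0=cM^2$.
For $x_0=0$ and $\norm{w}_\infty\leq M$, part (ii) shows that $\mu$ stays constant.
We may thus omit~\eqref{eq:ctrl-c}, which leaves a pH controller of order $n+1$.
The two bounds follow from part (iii) with $\eta_0=0$ and $\eta_0=\mu_0$, after enlarging $c$.
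\end{proof}

\begin{remark}
The construction uses the control equation only for $\lambda\in[0,\Lambda]$, where $\Lambda$ is obtained from $Y$ and one Lyapunov equation.
It is therefore enough to check condition (b) on this compact interval.
\end{remark}

\begin{remark}
For $\lambda=0$, the necessity proof does not use~\eqref{eq:passive}.
Hence no controller at all satisfies~\eqref{eq:gain} with $\gamma<\gamma_0$.
The bound on $w$ and the constant $\beta$ thus give no advantage in the unconstrained problem.
\end{remark}

\begin{remark}
Part (i) of Theorem~\ref{thm:controller} does not involve the plant.
If~\eqref{eq:ctrl} is connected to any undisturbed pH plant with Hamiltonian $\ham\geq0$, linear or not, then $\ham+\hat\ham$ is nonincreasing, $(\xi,\eta)$ is bounded, and $u$ is square integrable.
\end{remark}

\section{Applications to Classical Weights and Nonlinear Plants}\label{sec:appl}

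We turn to the cost of the structure.
The classical $\hinf$ controller can fail to be pH already for a plant of order two with the classical weights~\cite{BreK22}.
Nevertheless, every level that it guarantees is also attained by a pH controller.

\begin{theorem}[no loss of performance]\label{thm:free}
Let $R_1=C\tp C$ and $R_2=V_2=I$.
Then
\[
\gamma_0\leq\gpas\leq\max\{\gamma_0,1\}.
\]
If in addition $V_1\succeq BB\tp$, and in particular for the classical weights, then $\gpas=\gamma_0$, and the controller~\eqref{eq:ctrl} exists for every $\gamma>\gamma_0$.
\end{theorem}
\begin{proof}
The first inequality follows from Theorem~\ref{thm:main}.
Let $\gamma>\gamma_0$, and assume that $\gamma>1$ or $V_1\succeq BB\tp$.
We verify condition (b).
The solution $Y\succ0$ exists.
Choose $\gamma_1<\gamma$ close to $\gamma$, with $\gamma_1>1$ if $\gamma>1$, such that the control equation at level $\gamma_1$ and price zero has a solution $X^\circ$ with $0\prec X^\circ\prec\gamma^2Y\inv$.

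Fix $T$, $x_0$ and $w$.
Write $Cx=Gu+f$, where $G$ is the input-output operator of $(A,B,C)$ on $L^2(0,T)$ and $f$ is the response to $x_0$ and $\bar w$.
By~\eqref{eq:power}, $\ip{Gu}{u}_T\geq0$ for all $u$.
The cost $\norm{z}_T^2=\norm{Gu+f}_T^2+\norm{u}_T^2$ is minimized by $u^\circ:=-(I+G^*G)\inv G^*f$.
Its minimum $m$ satisfies
\begin{equation}\label{eq:min}
m=\ip{f}{(I+GG^*)\inv f}_T\leq x_0\tp X^\circ x_0+\gamma_1^2\norm{\bar w}_T^2,
\end{equation}
as we see by integrating~\eqref{eq:squares} at level $\gamma_1$ and price zero, for the disturbance $\bar w$ and the feedback $u=-B\tp X^\circ x$.

Instead of $u^\circ$, we use the control that would be optimal if the noisy output were penalized,
\[
u:=-(I+G^*G)\inv G^*(f+v).
\]
Since $y=Gu+f+v$, it satisfies $u=-G^*y$, and so
\[
\ip{u}{y}_T=-\ip{y}{Gy}_T\leq0 .
\]
With $\kappa^2:=\norm{G}^2/(1+\norm{G}^2)$, its cost is
\[
\norm{z}_T^2=m+\ip{u-u^\circ}{(I+G^*G)(u-u^\circ)}_T=m+\ip{v}{G(I+G^*G)\inv G^*v}_T\leq m+\kappa^2\norm{v}_T^2 .
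\]

We claim that $\kappa\leq\gamma_1$.
This is clear if $\gamma_1>1$.
If $V_1\succeq BB\tp$, then $B=D_1\Omega$ for a matrix $\Omega$ of norm at most one.
For any $d\in L^2(0,T)$, the initial state zero and the disturbance $\Omega d$ produce $f=Gd$.
Then~\eqref{eq:min} shows that $G^*(I+GG^*)\inv G$ has norm at most $\gamma_1^2$, and this norm equals $\kappa^2$.

We have found a control with $\ip{u}{y}_T\leq0$ and $\norm{z}_T^2\leq x_0\tp X^\circ x_0+\gamma_1^2\norm{w}_T^2$.
Let $\varepsilon>0$ be so small that
\[
(1+\varepsilon c_o)\gamma_1^2+\varepsilon c_o\leq\gamma^2\qquad\text{and}\qquad\Pi:=(1+\varepsilon c_o)X^\circ+\varepsilon c_oI\prec\gamma^2Y\inv .
\]
By~\eqref{eq:obs}, $\cost_T(x_0,u,w)\leq x_0\tp\Pi x_0$ for every $\lambda\geq0$.
The control $u$ is not causal, but Lemma~\ref{lem:horizon} does not require this.
The lemma yields condition (b).
\end{proof}

The reduction of the passivity constraint to a price does not depend on linearity.
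Consider the nonlinear pH plant
\begin{equation}\label{eq:nonlinear}
\dot x=(J(x)-R(x))\nabla\ham(x)+B(x)u+D(x)d,\qquad y=y_0+v,\qquad z=(y_0,u),
\end{equation}
where $y_0:=B(x)\tp\nabla\ham(x)$, $w=(d,v)$, and $J,R,B,D,\nabla\ham$ are locally Lipschitz continuous.
We fix positive bounds $|u|\leq u_{\max}$ and $|w|\leq M$, and we assume that a compact set $\mathcal{X}$ is forward invariant under all such inputs.
This is the case if $\ham$ is radially unbounded and the dissipation exceeds the supplied power outside a compact set.
Define $\gpas$ by~\eqref{eq:gain} and~\eqref{eq:passive} under these bounds, now with one $\beta$ for all $x(0)\in\mathcal{X}$.
In the same way, let $\gamma(\lambda)$ be the infimal level for the single inequality
\begin{equation}\label{eq:priced}
\norm{z}_T^2+2\lambda\ip{u}{y}_T\leq\gamma^2\norm{w}_T^2+\beta,
\end{equation}
with no passivity requirement on the controller.

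\begin{theorem}[nonlinear plants]\label{thm:nonlinear}
For the plant~\eqref{eq:nonlinear},
\[
\max\{1,\gpas\}=\max\Big\{1,\;\sup_{\lambda\geq0}\gamma(\lambda)\Big\}.
\]
Every larger level is attained by a controller with $\ip{u}{y}_T\leq0$ for all inputs $y$ and all $T$.
\end{theorem}
\begin{proof}
Since~\eqref{eq:gain} and~\eqref{eq:passive} imply~\eqref{eq:priced} with a larger constant, we have $\gpas\geq\gamma(\lambda)$ for all $\lambda$.
Conversely, let $\gamma>\gamma_1>\max\{1,\sup_\lambda\gamma(\lambda)\}$, and choose $\alpha>0$ with $(1+2\alpha)\gamma_1^2+2\alpha\leq\gamma^2$.
Set $q:=|z|^2+|w|^2$, so that $|u\tp y|\leq q$.
We multiply~\eqref{eq:priced}, at level $\gamma_1$ and price $\lambda/(1+2\alpha)$, by $1+2\alpha$.
This gives, for each $\lambda\geq0$, a controller $\mathcal{K}_\lambda$ and a constant $\beta_\lambda>0$ with
\begin{equation}\label{eq:phase}
\int_0^T\big(|z|^2+2\lambda u\tp y-\gamma^2|w|^2+2\alpha q\big)\,\mathrm{d}t\leq\beta_\lambda .
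\end{equation}
Consider also the damper $u=-ky$, saturated radially at $u_{\max}$, with $k>0$ so small that it never saturates in closed loop.
As $\gamma_1>1$, it yields $|z|^2=|y-v|^2+k^2|y|^2\leq\gamma_1^2|v|^2+c|y|^2$ for some $c$.
It therefore satisfies~\eqref{eq:phase} at a large price $\Lambda$, and we take it as $\mathcal{K}_\Lambda$.

Choose an integer $p\geq2\Lambda/\alpha$.
Let $\beta$ be the largest of the constants $\beta_{j\Lambda/p}$, $0\leq j\leq p$, and set $\ell:=\beta/\alpha$.
Define the stored energy and its price by
\[
\eta(t):=-\ip{u}{y}_t,\qquad\lambda(\eta):=\Lambda\big(1-\eta/(p\ell)\big)_+ .
\]
The controller works in phases.
A phase that begins at $\eta=j\ell$ runs a new copy of $\mathcal{K}_{\lambda(j\ell)}$ and ends when $|\eta-j\ell|=\ell$.
Since $u\tp y$ is locally integrable, only finitely many phases occur in finite time.
For $j=0$ the damper is active and $\eta$ does not decrease, so $\eta\geq0$ at all times.

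Every phase begins with $x\in\mathcal{X}$, so~\eqref{eq:phase} applies to it.
Within the phase, $2|\lambda(\eta)-\lambda(j\ell)|\leq\alpha$.
The integral of $|z|^2+2\lambda(\eta)u\tp y-\gamma^2|w|^2$ over the phase, or an initial part of it, is thus at most $\beta-\alpha\int q\,\mathrm{d}t$.
For a completed phase, $\int q\,\mathrm{d}t\geq\ell$, and this bound is nonpositive.
Summing over the phases, we obtain
\[
\norm{z}_T^2-\gamma^2\norm{w}_T^2\leq\beta+2\int_0^{\eta(T)}\lambda(s)\,\mathrm{d}s\leq\beta+\Lambda p\ell .\qedhere
\]
\end{proof}

\section{An Analytical Example}\label{sec:example}

We return to the motor~\eqref{eq:motor} and show that, for general weights, $\gpas$ can be far from both the linear pH optimum and the unstructured optimum.
Here $V_1=R_1=\operatorname{diag}(0,1)$, $V_2=R_2=\sigma^2$ and $W_\lambda=\sigma^2(1+\lambda^2\gamma^{-2})$.
We use Finsler's lemma: if a quadratic form is negative definite on the kernel of a linear form, then subtracting a large multiple of the squared linear form makes it negative definite.
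The multiple can be chosen uniformly for compact families.

\subsection{Comparison with Linear Port-Hamiltonian Controllers}

Let $r=0$, fix any $\gamma>0$, and choose $\lambda_1>(2+\gamma^{-2})^{1/2}$.
For $\lambda\geq\lambda_1$, the matrix $\bar X:=\big[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big]$ satisfies $\bar X\succ-\lambda I$ and
\[
x\tp\Ric_\lambda(\bar X)x=(2+\gamma^{-2})x_1^2-x_2^2-\lambda^2W_\lambda\inv(x_1+x_2/\lambda)^2 .
\]
We have $\lambda^2W_\lambda\inv\geq\sigma^{-2}/(1+\gamma^{-2})$, and $1/\lambda$ lies in the compact interval $[0,1/\lambda_1]$.
For small $\sigma$, it follows that $\Ric_\lambda(\bar X)\prec0$ for all $\lambda\geq\lambda_1$.

For $\lambda\leq\lambda_1$, take $X=\tilde X-\lambda I$ with $\tilde X:=\big[\begin{smallmatrix}1&b\\b&b^2+1\end{smallmatrix}\big]\succ0$.
The kernel of $B\tp\tilde X$ is spanned by $x=(-b,1)$, and for this vector
\[
x\tp\Ric_\lambda(X)x=-2b+1+\gamma^{-2}(1-\lambda)^2 .
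\]
We fix $b$ such that this is negative on $[0,\lambda_1]$.
For small $\sigma$, we then have $\Ric_\lambda(X)\prec0$ on this interval.

Finally, the kernel of $C$ is spanned by $x=(0,1)$, where $x\tp\Fil(P)x=-2P_{12}+1+\gamma^{-2}P_{22}^2$.
Choose $P_{22}>b^2+1$, then $P_{12}$ such that this value is negative, and then $P_{11}$ such that $P\succ\tilde X$ and $P\succ\bar X$.
For small $\sigma$, we have $\Fil(P)\prec0$.

By Lemma~\ref{lem:ineq}, condition (b) holds for small $\sigma$.
Hence $\gpas\to0$ as $\sigma\to0$, and these levels are approached by pH controllers of order three.
By Example~\ref{ex:motor}, no linear pH controller gets below $\frac14$.
Moreover,~\eqref{eq:quarter} shows that at a fixed level $\gamma<\frac14$, the initial energy or the additive constant must grow like $M^2$.
The dependence on $M$ in Theorem~\ref{thm:main}(c) is therefore of optimal order.

\subsection{Comparison with Unstructured Controllers}

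Now let $r>0$.
The computations for $\lambda=0$ and for $P$ are unchanged, so $\gamma_0\to0$ as $\sigma\to0$.
Suppose that a controller satisfies~\eqref{eq:gain} and~\eqref{eq:passive}, and apply the constant disturbance $w=(M,0)$.
The first equation in~\eqref{eq:motor} gives $r\norm{x_1}_T^2\leq\beta+\norm{x_1}_T\norm{x_2}_T$, and hence
\[
r^2\norm{x_1}_T^2\leq2r\beta+\norm{x_2}_T^2\leq\gamma^2M^2T+(2r+1)\beta .
\]
Since $\norm{x_2}_T^2=O(T)$, the values $x_2(T)$ are bounded along some sequence $T\to\infty$.
The second equation gives $\norm{x_1}_T^2\geq(x_2(T)-MT)^2/T$, and we conclude that $\gamma\geq r$.
Thus $\gpas\geq r$ for all $\sigma$.
For general weights, the conditions at positive prices cannot be omitted from Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:concl}

For linear pH plants, the levels attainable by passive controllers are described by the classical filter equation and by the control equations at all energy prices.
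They are attained by a pH controller that consists of an observer and one energy tank, and for the classical weights they coincide with the unstructured levels.
For nonlinear plants, the constrained problem reduces in the same way to a family of problems without the passivity constraint.

We have not optimized the constant that relates the capacity of the tank to the disturbance bound, and we have not tested the controller numerically.
It also remains open whether the observer can be reduced in order with an a priori performance bound, and whether Theorem~\ref{thm:free} has an analogue for nonlinear plants.

\end{document}
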